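\documentclass[final,3p,times]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\biboptions{sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Disc}{\mathsf{Disk}}
\newcommand{\Leb}{\mathcal L}

\journal{Preprint}

\begin{document}

\begin{frontmatter}

\title{A volume proof that FS-domains need not be RB-domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Kou and Lyu recently separated FS-domains from RB-domains by showing
that Lawson's domain of closed disks in the plane is not an RB-domain. We give
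a short proof of their theorem which compares the volumes of two cylinders.
A deflation close to the identity would let us cut a cylinder into finitely
many pieces, discard a negligible part, and translate the rest, without
overlap, into a cylinder that is too small to hold it.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A category of domains can model a higher-order programming language only if
it has function spaces, and the category of all continuous domains does not.
This led to the classification of its cartesian closed full subcategories.
Smyth \cite{Smyth1983} settled the countably based algebraic case, where the
largest such category of pointed domains consists of the countably based
bifinite domains. For pointed continuous domains, Jung
\cite{Jung1989,Jung1990} found two maximal ones, formed by the $L$-domains and
by the FS-domains. The latter include the RB-domains, which are the retracts
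of bifinite domains. Whether this inclusion is strict remained unknown for
more than thirty years \cite{AbramskyJung1994,Gierz2003}.

The standard test case was proposed by Lawson and recorded in
\cite{Jung1990}. It is the FS-domain $\Disc$ obtained by ordering the closed
disks of the plane by reverse inclusion and adding a least element. In July
2026, Chen, Kou and Lyu \cite{ChenKouLyu2026} proved that $\Disc$ is not an
RB-domain; see also the exposition \cite{Goubault2026}. They decompose a
finite-image monotone map along Lipschitz graphs, and use Rademacher's theorem
and a Gauss--Green formula to place its averaged derivative in a closed cone
of matrices which misses the identity matrix. Chen \cite{ChenCone2026}
extended the theorem to the domains of all non-simplicial proper cones.
Independently, Abbadini \cite{Abbadini2026} showed that the FS-domain of
axis-parallel squares with centres in $[0,1]^2$ is not an RB-domain. He bounds
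the growth of the average output radius of a deflation by means of total
variation and a slicing estimate for Minkowski content.

In this paper we prove the theorem of Chen, Kou and Lyu by a pigeonhole
argument. Write a disk as a pair $(z,r)$ of centre and radius, and suppose
that a deflation $f(z,r)=(z',r')$ is close to the identity on a cylinder of
such pairs. For small $\delta>0$, consider
\[
        \Phi_\delta(z,r)=(z-\delta z',\ r+\delta r').
\]
This map shrinks the cylinder in two directions and stretches it in only one,
all at about the same rate. So its image lies in a cylinder whose volume is
smaller by a positive multiple of $\delta$. But $\Phi_\delta$ is a piecewise
translation, because $f$ has finite image, and the monotonicity of $f$ makes
it injective outside a set of volume $o(\delta)$. These facts are
incompatible. No function is differentiated, and no regularity of the
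boundaries between the pieces is needed.

Two ingredients come from the work above. The reduction to a single deflation
close to the identity is in \cite[Lemma~3.1]{ChenKouLyu2026}, and we prove it
with a finite net, as in \cite[Section~4]{Abbadini2026}. The reflection
$(z,r)\mapsto(-z,r)$ which appears in $\Phi_\delta$ is the matrix of negative
trace used in \cite[Proposition~5.4]{ChenKouLyu2026}. Comparing volumes after
translating pieces is of course classical, as in Blichfeldt's principle
\cite{Blichfeldt1914}. What is new here is the map $\Phi_\delta$ and its
near-injectivity, which replace the analytic part of the earlier proofs.

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:order}
contains three routine lemmas on the order of $\Disc$, and
Section~\ref{sec:proof} gives the volume argument.

\section{Preliminaries}\label{sec:prelim}

\subsection{Domains and the disk model}

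Our terminology follows \cite{AbramskyJung1994,Gierz2003}. A self-map $f$ of
a dcpo $D$ is a \emph{deflation} if it is Scott-continuous, has finite image
and satisfies $f\le\id_D$. It is \emph{finitely separated from the identity}
if there is a finite set $M\subseteq D$ which meets every order interval
$[f(x),x]$, $x\in D$.

\begin{definition}
Call a directed family of Scott-continuous self-maps of $D$ an
\emph{approximate identity} if its pointwise supremum is $\id_D$. The dcpo $D$
is an \emph{FS-domain} if it has an approximate identity of maps finitely
separated from the identity. It is an \emph{RB-domain} if it has an
approximate identity of deflations.
\end{definition}

Put $H=\R^2\times[0,\infty)\subseteq\R^3$, and identify $(z,r)\in H$ with the
closed disk of centre $z$ and radius $r$. Then $\Disc=H\cup\{\bot\}$, where
the least element $\bot$ stands for the whole plane and
\begin{equation}\label{eq:order}
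        (z,r)\le(w,s)\quad\Longleftrightarrow\quad |z-w|\le r-s .
\end{equation}
In particular, $(z,r)$ and $(w,s)$ are comparable exactly when
$|z-w|\le|r-s|$. The radius function, given by $\rad(z,r)=r$ and
$\rad\bot=\infty$, reverses the order.

\begin{proposition}[{\cite[Section~4]{Jung1990}; see also \cite{Lawson2008}}]
\label{prop:fs}
$\Disc$ is an FS-domain.
\end{proposition}

\subsection{Measure-theoretic conventions}

We write $\Leb^k$ for Lebesgue measure on $\R^k$. Besides its translation
invariance, we use two textbook facts \cite{Folland1999}. If
$E\subseteq\R^2\times\R$ is Borel, then the length
$\ell(z)=\Leb^1\{t:(z,t)\in E\}$ of its vertical section is a Borel function
of $z$, and $\Leb^3(E)=\int\ell(z)\,dz$ (Fubini--Tonelli). If Borel sets of
finite measure decrease to the empty set, then their measures tend to $0$.

\section{Order properties and approximation on a cylinder}\label{sec:order}

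The first lemma is a standard property of formal balls
\cite{EdalatHeckmann1998}.

\begin{lemma}\label{lem:sup}
If $A\subseteq\Disc$ is directed, then $\rad(\sup A)=\inf_{a\in A}\rad a$.
\end{lemma}

\begin{proof}
The case $A=\{\bot\}$ is trivial. Otherwise discard $\bot$ and view $A$ as a
net $(z_a,r_a)_{a\in A}$. The radii decrease to their infimum $r$. For
$b\ge a$ we have $|z_a-z_b|\le r_a-r$, so the centres form a Cauchy net, with
limit $z$ say. Since \eqref{eq:order} is preserved under limits, $(z,r)$ is
above every element of $A$ and below every upper bound of $A$.
\end{proof}

\begin{lemma}\label{lem:borel}
If $f$ is a deflation on $\Disc$, then $H\cap f^{-1}(q)$ is a Borel set for
every $q\in\Disc$.
\end{lemma}

\begin{proof}
Put $F_q=\{x\in H:f(x)\le q\}$, and let $x_k\in F_q$ converge to $(z,r)$. For
each $\eta>0$ we have $(z,r+\eta)\le x_k$ when $k$ is large, so
$f(z,r+\eta)\le q$. The disks $(z,r+\eta)$ form a chain with supremum $(z,r)$,
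so $f(z,r)\le q$ by Scott continuity. Thus $F_q$ is closed. The set
$H\cap f^{-1}(q)$ is obtained from $F_q$ by removing the closed sets $F_p$ for
the finitely many values $p<q$ of $f$.
\end{proof}

From now on we work on the cylinder
\[
        K=\{(z,r):|z|\le4,\ 0\le r\le4\}\subseteq H,
        \qquad \Leb^3(K)=64\pi .
\]

\begin{lemma}\label{lem:approx}
If $\Disc$ is an RB-domain, then it has a deflation $f$ such that
\begin{equation}\label{eq:close}
        \rad f(z,r)\le r+1\qquad\text{for all }(z,r)\in K .
\end{equation}
\end{lemma}

\begin{proof}
Choose a finite set $N\subseteq K$ such that for each $(z,r)\in K$ there is
$(w,s)\in N$ with $|z-w|+|r-s|\le\frac13$. Then $(w,s+\frac13)\le(z,r)$. Take
an approximate identity of deflations. By Lemma~\ref{lem:sup} and
directedness, one of its members $f$ satisfies
$\rad f(w,s+\frac13)\le s+\frac23$ for all $(w,s)\in N$. For $(z,r)$ and
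$(w,s)$ as above,
\[
        \rad f(z,r)\le\rad f(w,s+\tfrac13)\le s+\tfrac23\le r+1.
        \qedhere
\]
\end{proof}

\section{The disk domain is not an RB-domain}\label{sec:proof}

Suppose that $f$ is a deflation satisfying \eqref{eq:close}. For $(z,r)\in K$
the value $f(z,r)$ is not $\bot$, and we write it as $(z',r')$. From
$f\le\id$ and \eqref{eq:close} we get
\begin{equation}\label{eq:bounds}
        |z-z'|\le r'-r\le1,
        \qquad\text{hence}\qquad |z'|\le5,\quad 0\le r'\le5 .
\end{equation}
By Lemma~\ref{lem:borel}, the sets $K_q=K\cap f^{-1}(q)$, $q\in f(K)$, form a
finite Borel partition of $K$. Let
\[
        \ell_q(z)=\Leb^1\{t:(z,t)\in K_q\}.
\]
For $0<\delta<1$, we discard the short vertical sections of each piece and
keep the Borel set
\[
        G_\delta=\bigcup_{q\in f(K)}\{(z,r)\in K_q:\ell_q(z)>20\delta\}.
\]

\begin{lemma}\label{lem:small}
$\Leb^3(K\setminus G_\delta)/\delta\to0$ as $\delta\downarrow0$.
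\end{lemma}

\begin{proof}
Put $A_{q,\delta}=\{z:0<\ell_q(z)\le20\delta\}$. By Fubini--Tonelli,
\[
        \Leb^3(K\setminus G_\delta)
        =\sum_{q\in f(K)}\int_{A_{q,\delta}}\ell_q(z)\,dz
        \le20\delta\sum_{q\in f(K)}\Leb^2(A_{q,\delta}).
\]
The sum is finite, and for each $q$ the bounded sets $A_{q,\delta}$ decrease
to the empty set as $\delta\downarrow0$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:injective}
The map $\Phi_\delta(z,r)=(z-\delta z',\,r+\delta r')$ is injective on
$G_\delta$.
\end{lemma}

\begin{proof}
Let $x=(z,r)$ and $y=(w,s)$ be points of $G_\delta$ with
$\Phi_\delta(x)=\Phi_\delta(y)$. Writing $f(x)=(z',r')$ and $f(y)=(w',s')$, we
have
\begin{equation}\label{eq:collision}
        z-w=\delta(z'-w'),\qquad s-r=\delta(r'-s').
\end{equation}
In particular $|z-w|\le10\delta$, by \eqref{eq:bounds}. Since $x\in G_\delta$,
the set of $t\in[0,4]$ with $f(z,t)=f(x)$ has measure greater than $20\delta$.
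It therefore contains some $t$ with $|t-s|\ge10\delta\ge|z-w|$. The disk
$(z,t)$ is then comparable with $y$. As $f$ is monotone, $f(x)=f(z,t)$ is
comparable with $f(y)$.

By symmetry we may assume $f(x)\le f(y)$, that is, $|z'-w'|\le r'-s'$.
Multiplying by $\delta$ and using \eqref{eq:collision} gives $|z-w|\le s-r$,
that is, $y\le x$. Hence also $f(y)\le f(x)$. So $f(x)=f(y)$, and
\eqref{eq:collision} gives $x=y$.
\end{proof}

\begin{theorem}[Chen, Kou and Lyu]\label{thm:main}
$\Disc$ is not an RB-domain.
\end{theorem}

\begin{proof}
Otherwise Lemma~\ref{lem:approx} provides a deflation $f$ as above. Let
$0<\delta<1$. On each of the finitely many Borel sets $G_\delta\cap K_q$ the
map $\Phi_\delta$ is a translation, and the images of these sets are disjoint
by Lemma~\ref{lem:injective}. So $\Phi_\delta(G_\delta)$ has the same volume
as $G_\delta$. For $(z,r)\in K$, \eqref{eq:bounds} gives
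\[
        |z-\delta z'|\le(1-\delta)|z|+\delta|z-z'|\le4-3\delta,
        \qquad
        0\le r+\delta r'\le4+5\delta .
\]
Thus $\Phi_\delta(G_\delta)$ lies in a cylinder of radius $4-3\delta$ and
height $4+5\delta$, and
\[
        \Leb^3(G_\delta)\le\pi(4-3\delta)^2(4+5\delta)
        =\pi(64-16\delta-84\delta^2+45\delta^3)
        \le64\pi-16\pi\delta .
\]
Therefore $\Leb^3(K\setminus G_\delta)\ge16\pi\delta$ for all
$\delta\in(0,1)$, which contradicts Lemma~\ref{lem:small}.
\end{proof}

Together with Proposition~\ref{prop:fs}, this separates the two classes.

\begin{theorem}
$\Disc$ is an FS-domain but not an RB-domain.
\end{theorem}

\begin{remark}
The proof does not depend on the norm being Euclidean. Give $\R^n$ any norm,
and consider the formal balls, ordered by \eqref{eq:order} and with $\bot$
adjoined, whose centres lie in a closed set containing $\{|z|\le R\}$ for some
$R>0$. Take $K=\{|z|\le R\}\times[0,m]$ with $m>0$. Replace $r+1$ by
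$r+\varepsilon$ in \eqref{eq:close}, and $20\delta$ by
$4(R+\varepsilon)\delta$ in the definition of $G_\delta$. The lemmas hold with
the same proofs, and the ratio of the volumes of the two cylinders becomes
\[
        \bigl(1-\delta(1-\varepsilon/R)\bigr)^n
        \bigl(1+\delta(1+\varepsilon/m)\bigr).
\]
We reach a contradiction whenever $n(1-\varepsilon/R)>1+\varepsilon/m$, which
holds for small $\varepsilon$ if $n\ge2$. For a unit square with the maximum
norm ($n=2$, $R=\frac12$), the condition reads $\varepsilon<m/(4m+1)$. This
recovers the theorem of Abbadini \cite{Abbadini2026}, with his constant.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Abbadini2026}
M.~Abbadini, Formal squares over the unit square separate FS-domains from
RB-domains, arXiv:2608.08681, 2026.

\bibitem{AbramskyJung1994}
S.~Abramsky and A.~Jung, Domain theory, in: \emph{Handbook of Logic in
Computer Science}, Vol.~3, Oxford University Press, 1994, pp.~1--168.

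\bibitem{Blichfeldt1914}
H.~F. Blichfeldt, A new principle in the geometry of numbers, with some
applications, \emph{Trans. Amer. Math. Soc.} 15 (1914), 227--235.

\bibitem{ChenCone2026}
Chen, preprint on cone domains, arXiv, July 2026, Theorem~1.1. Cited from the
account in H.~He, Q.~Li, C.~Zhou and X.~Zhou, Meet-continuity of Scott
function spaces, arXiv:2611.36785, 2026, Section~4.

\bibitem{ChenKouLyu2026}
Y.~Chen, H.~Kou and Z.~Lyu, FS-domains are not always RB-domains,
arXiv:2607.00568, 2026.

\bibitem{EdalatHeckmann1998}
A.~Edalat and R.~Heckmann, A computational model for metric spaces,
\emph{Theoret. Comput. Sci.} 193 (1998), 53--73.

\bibitem{Folland1999}
G.~B. Folland, \emph{Real Analysis: Modern Techniques and Their Applications},
2nd ed., Wiley, 1999.

\bibitem{Gierz2003}
G.~Gierz, K.~H. Hofmann, K.~Keimel, J.~D. Lawson, M.~Mislove and D.~S. Scott,
\emph{Continuous Lattices and Domains}, Cambridge University Press, 2003.

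\bibitem{Goubault2026}
J.~Goubault-Larrecq, FS$\ne$RB, blog post, 2026,
\url{https://topology.lmf.cnrs.fr/?p=11219}.

\bibitem{Jung1989}
A.~Jung, \emph{Cartesian Closed Categories of Domains}, CWI Tract 66,
Amsterdam, 1989.

\bibitem{Jung1990}
A.~Jung, The classification of continuous domains, in: \emph{Proc. Fifth
Annual IEEE Symposium on Logic in Computer Science}, 1990, pp.~35--40.

\bibitem{Lawson2008}
J.~D. Lawson, Metric spaces and FS-domains, \emph{Theoret. Comput. Sci.} 405
(2008), 73--74.

\bibitem{Smyth1983}
M.~B. Smyth, The largest cartesian closed category of domains,
\emph{Theoret. Comput. Sci.} 27 (1983), 109--119.

\end{thebibliography}

\end{document}
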